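\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hgo}{\mathfrak{h}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\cg}{\mathfrak{c}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The criterion for simply transitive NIL-affine actions]{A short proof of the criterion for \\ simply transitive NIL-affine actions}
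\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected solvable group of affine transformations of a connected and simply connected nilpotent Lie group $H$. Der\'e and Origlia proved that $G$ is simply transitive precisely when $\dim G=\dim H$ and the nilpotent elements in the algebraic closure of its Lie algebra project bijectively onto the Lie algebra of $H$.

We give a short proof from textbook facts on algebraic groups. It rests on one filtration of $H$, on whose layers the unipotent elements act by translations. It needs no fixed point theorem on $H$, no closed orbit theorem and no prior treatment of nilpotent $G$. We also derive the existence criteria in terms of the algebraic hull and the semisimple splitting, and we recover the nilpotent case as an application.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

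In 1977 Milnor \cite{Mil} asked if each connected and simply connected (in short, $1$-connected) solvable Lie group can be realized as a simply transitive group of affine motions of some $\RR^n$. Benoist \cite{Ben} found a nilpotent counterexample. The answer becomes positive when $\RR^n$ may be replaced by a $1$-connected nilpotent Lie group $H$, with affine group $\Aff(H)=H\rtimes\Aut(H)$, as was shown by Dekimpe \cite{Dek}. Actions through $\Aff(H)$ are called NIL-affine, and one would like to understand them from the Lie algebra $\aff(\hgo)=\hgo\rtimes\Der(\hgo)$.

\begin{question}\label{q1}
Which solvable subalgebras $\ggo\subset\aff(\hgo)$ integrate to a simply transitive group?
\end{question}

\begin{question}\label{q2}
For which pairs $(G,H)$ is there a simply transitive NIL-affine action of $G$ on $H$?
\end{question}

Burde, Dekimpe and Deschamps \cite{BDD} gave a criterion for nilpotent $\ggo$, and Der\'e and Origlia \cite{DO} gave one for solvable $\ggo$. Let $t:\aff(\hgo)\to\hgo$ be the first projection, and let $\ug$ be the ideal of nilpotent elements in the algebraic closure $\gb$ of $\ggo$. The answer to Question \ref{q1} in \cite[Theorem 3.4]{DO} is that
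\[
G \text{ is simply transitive}\iff \dim\ggo=\dim\hgo \text{ and } t:\ug\to\hgo \text{ is bijective.}
\]
It leads to answers to Question \ref{q2} in \cite[Theorem 3.5 and Corollary 3.6]{DO}. The aim of this paper is a simpler proof of these three results, which appear below as Theorem \ref{thm:q1}, Theorem \ref{thm:hull} and Corollary \ref{cor:split}.

The original proof compares $G$ with the unipotent radical $U$ of its Zariski closure $\Gb$. It combines the following results.
\begin{enumerate}
\item[(a)] A torus in $\Aff(H)$ fixes a point of $H$, see \cite[Lemma 3]{BD} and \cite[Lemma 5.3]{Der}.
\item[(b)] If $G$ is simply transitive, then so is $U$, see \cite[Proposition 2.4]{BDD}. This uses (a).
\item[(c)] The converse holds when $\dim G=\dim H$, see \cite[Theorem 3.3]{DO}. This uses (a), a formula for $\dim U$, and the absence of nontrivial semisimple elements in $G$, see \cite[Theorem 3.1 and Corollary 3.2]{DO}.
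\item[(d)] The criterion holds for nilpotent groups, see \cite[Theorem 3.1]{BDD}, where each direction is proved by induction on the dimension.
\end{enumerate}
The most recent proof known to us is that of the complex version \cite[Theorem 4.4]{DO26}. It replaces (d) by the theorem that orbits of unipotent groups on affine varieties are closed, and it keeps (a), (b) and (c).

We use none of these results. We first ignore freeness and prove the cycle
\[
G\text{ transitive}\ \Longrightarrow\ t(\ug)=\hgo\ \Longrightarrow\ U\text{ transitive}\ \Longrightarrow\ G\text{ transitive}
\]
for solvable $G$ of any dimension. The first two implications are read off from the series $\hgo_0=\hgo$, $\hgo_{i+1}=[\hgo+\ug,\hgo_i]$. The only fixed point needed is that of a single semisimple affine map of a vector space. The third implication comes from a three-line lemma, applied to the stabilizer of each point. Freeness then follows by counting dimensions.

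Several ingredients have earlier sources. Passing from $G$ to $U$ goes back to Auslander \cite{Aus} for $H=\RR^n$, and related transitivity criteria on $\RR^n$ can be found in \cite{Bau2}. Working along an invariant flag is a familiar device for solvable actions, see for instance \cite[Lemma 2.1]{Lap}, and our second implication condenses the flag argument of \cite[Theorem 3.1]{BDD}. The case of a maximal torus in Lemma \ref{lem:supp} is known from \cite[Proposition 2.3]{Bau1} and the proof of \cite[Theorem 3.3]{DO}, and the resulting inequality is \cite[Lemma 4.36]{Rag}. The use of open orbits and coverings is standard, compare \cite[Theorem 3.1]{DO26}. The simplification comes from two choices: we take a flag preserved by all of $\Gb$, and we state Lemma \ref{lem:supp} for every algebraic supplement of $\ug$. Together they remove the need to relate tori to stabilizers in the answer to Question \ref{q1}.

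\section{Background}

This section lists the general facts that we use and fixes the terminology.

\subsection{Algebraic groups and algebraic Lie algebras}

A real algebraic group is the group of real points of a linear algebraic group defined over $\RR$. A subalgebra of its Lie algebra is \emph{algebraic} if it belongs to a real algebraic subgroup. The \emph{algebraic closure} $\gb$ of a subalgebra $\ggo$ is the smallest algebraic subalgebra containing it. For the following facts see \cite[Sections 4, 7 and 10]{Bor} and \cite[Section 4.3]{dG}.

\begin{enumerate}
\item[(F1)] Real algebraic groups and their Lie algebras contain the Jordan components of their elements. Algebraic morphisms and their differentials preserve Jordan decompositions.
\item[(F2)] A subalgebra consisting of nilpotent elements is algebraic. A unipotent real algebraic group is the exponential image of its Lie algebra.
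\item[(F3)] A subalgebra which is the sum of two algebraic subalgebras is algebraic.
\item[(F4)] Let $G$ be a connected solvable Lie subgroup with Lie algebra $\ggo$. Its Zariski closure $\Gb$ has Lie algebra $\gb$, and $[\gb,\gb]=[\ggo,\ggo]$. The unipotent elements of $\Gb$ form a normal algebraic subgroup $U$ containing all commutators of $\Gb$. The Lie algebra $\ug$ of $U$ is the set of nilpotent elements of $\gb$, and $\gb=\ug\oplus\tg$ as vector spaces, with $\tg$ the Lie algebra of a maximal torus.
\end{enumerate}

\subsection{Affine transformations}\label{sec:aff}

Throughout, $H$ is a $1$-connected nilpotent Lie group with Lie algebra $\hgo$. The group $\Aff(H)$ is real algebraic, it contains $H$ as a unipotent normal subgroup, and it acts algebraically on $H$ by $(y,\alpha)\cdot x=y\,\alpha(x)$. We write $X=(t(X),D(X))$ for the elements of $\aff(\hgo)$, whose bracket is
\[
[(v,D),(v',D')]=([v,v']+Dv'-D'v,\,[D,D']).
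\]
We need two elementary observations.

\begin{enumerate}
\item[(O1)] An element $X\in\aff(\hgo)$ is nilpotent if and only if $D(X)$ is. Indeed, by (F1) the latter means that the semisimple part of $X$ lies in $\ker D=\hgo$, which consists of nilpotent elements.
\item[(O2)] A semisimple affine map $v\mapsto Lv+b$ of a real vector space $E$ has a fixed point. Indeed, under the semisimple linear map $(v,s)\mapsto(Lv+sb,s)$ of $E\oplus\RR$, the hyperplane $E$ has an invariant complementary line. This line meets $E\times\{1\}$ in a fixed point.
\end{enumerate}

\subsection{Algebraic hull and semisimple splitting}

The next two notions only occur in the answer to Question \ref{q2}. We use the conventions of \cite[Section 2]{DO}. Both objects are unique up to isomorphism, see \cite{Rag} and \cite{Dek}, so to recognize them it is enough to verify the definitions.

\begin{definition}\label{def:hull}
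An \emph{algebraic hull} of a solvable Lie algebra $\ggo$ is an algebraic Lie algebra $\ag\supset\ggo$ such that $\ag$ is the algebraic closure of $\ggo$, and the ideal of nilpotent elements of $\ag$ has dimension $\dim\ggo$ and contains its own centralizer.
\end{definition}

\begin{definition}\label{def:split}
A \emph{semisimple splitting} of $\ggo$ is a solvable Lie algebra $\ggo'=\ngo\rtimes\sg$, containing $\ggo$ as an ideal, such that
\begin{enumerate}
\item $\ngo$ is the nilradical of $\ggo'$, and $\sg$ is abelian and acts semisimply on $\ngo$;
\item $\ggo'=\ggo\oplus\sg=\ggo+\ngo$ as vector spaces;
\item $\ngo=(\ngo\cap\ggo)+\cg$, where $\cg=\{X\in\ngo\mid[\sg,X]=0\}$.
\end{enumerate}
\end{definition}

\section{Main results}

Let $\ggo\subset\aff(\hgo)$ be a solvable subalgebra and $G$ the corresponding connected Lie subgroup of $\Aff(H)$, which is not assumed to be closed. The symbols $\Gb$, $U$, $\gb$ and $\ug$ have the meaning given in (F4). We begin with the lemma that takes us from $\ug$ back to $\ggo$.

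\begin{lemma}\label{lem:supp}
If $\kg\subset\gb$ is an algebraic subalgebra with $\ug+\kg=\gb$, then $\ggo+\kg=\gb$. In particular, $\dim\ug\le\dim\ggo$.
\end{lemma}

\begin{proof}
The subspace $\ag=\ggo+\kg$ contains $[\gb,\gb]$, so it is a subalgebra. From $\kg\subset\ag\subset\ug+\kg$ we get $\ag=(\ag\cap\ug)+\kg$, which is algebraic by (F2) and (F3). As it contains $\ggo$, it equals $\gb$. For the inequality, take for $\kg$ the complement $\tg$ in (F4).
\end{proof}

Next we cut $H$ into layers. Put
\[
\hgo_0=\hgo,\qquad \hgo_{i+1}=[\hgo+\ug,\hgo_i]=[\hgo,\hgo_i]+D(\ug)\hgo_i .
\]
This is a descending chain of ideals of $\hgo$. The Lie algebra $\hgo+\ug$ is nilpotent by (O1) and Engel's theorem, so the chain reaches $0$. With $H_i=\exp\hgo_i$, the $i$-th \emph{layer} is the vector space
\[
V_i=H_i/H_{i+1}\cong\hgo_i/\hgo_{i+1}.
\]
If $(y,\alpha)\in\Gb$, then $\Ad(y,\alpha)$ preserves $\hgo$ and $\ug$, and hence each $\hgo_i$. So does $\Ad(y)$, and therefore $\alpha(H_i)=H_i$ for all $i$. Thus
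\[
A_i=\{(y,\alpha)\in\Gb\mid y\in H_i\}
\]
is an algebraic subgroup which preserves $H_i$, and it acts on $V_i$ through an algebraic morphism $A_i\to\Aff(V_i)$.

\begin{lemma}\label{lem:layer}
The image of $U_i=U\cap A_i$ in $\Aff(V_i)$ is the group of translations by the subspace $W_i$, where $W_i$ is the image of $t(\ug)\cap\hgo_i$ in $V_i$.
\end{lemma}

\begin{proof}
By (F2), $U_i$ consists of the elements $\exp X$ with $X\in\ug$ and $t(X)\in\hgo_i$. Since $D(X)\hgo_i\subset\hgo_{i+1}$, the image of such an $X$ in $\aff(V_i)$ is $(t(X)+\hgo_{i+1},0)$. Hence $\exp X$ acts as the translation by $t(X)+\hgo_{i+1}$.
\end{proof}

These two lemmas characterize transitivity.

\begin{theorem}\label{thm:trans}
The following statements are equivalent:
\begin{enumerate}
\item $G$ is transitive on $H$;
\item $t(\ug)=\hgo$;
\item $U$ is transitive on $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
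$(1)\Rightarrow(2)$. An element of $G$ that sends the identity $e\in H$ into $H_i$ lies in $A_i$. So $A_i$ is transitive on $H_i$, and hence on $V_i$. As $U_i$ is normal in $A_i$, Lemma \ref{lem:layer} shows that this action descends to a transitive affine action on $V_i/W_i$, in which $U_i$ acts trivially. Now $U_i$ contains all commutators and all unipotent elements of $A_i$. By (F1), the image of $A_i$ in $\Aff(V_i/W_i)$ is therefore an abelian group of semisimple maps. Each of these has a fixed point by (O2), and in a transitive abelian group of transformations only the identity has a fixed point. Hence $V_i/W_i$ is a single point. This says that $\hgo_i\subset t(\ug)+\hgo_{i+1}$ for all $i$, so $t(\ug)=\hgo$.

$(2)\Rightarrow(3)$. Here $W_i=V_i$ for all $i$. By Lemma \ref{lem:layer}, any point of $H_i$ is moved into $H_{i+1}$ by some element of $U_i$. After finitely many steps, any point of $H$ is moved to $e$.

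$(3)\Rightarrow(1)$. Take $x\in H$ and let $\kg$ be the kernel of the differential $\gb\to T_xH$ of the orbit map. It is algebraic, being the Lie algebra of the stabilizer of $x$ in $\Gb$. Since $U$ is transitive, $\ug$ maps onto $T_xH$, so $\ug+\kg=\gb$. By Lemma \ref{lem:supp}, also $\ggo$ maps onto $T_xH$. Thus all $G$-orbits are open, and there is only one because $H$ is connected.
\end{proof}

The answer to Question \ref{q1} follows at once.

\begin{theorem}[{\cite[Theorem 3.4]{DO}}]\label{thm:q1}
Let $\ggo\subset\aff(\hgo)$ be a solvable subalgebra. The group $G$ is simply transitive on $H$ if and only if $\dim\ggo=\dim\hgo$ and $t:\ug\to\hgo$ is bijective.
\end{theorem}

\begin{proof}
If $G$ is simply transitive, then $\dim\ggo=\dim\hgo$. The map $t:\ug\to\hgo$ is onto by Theorem \ref{thm:trans}, and it is bijective since $\dim\ug\le\dim\ggo$.

Conversely, the two conditions imply that $G$ is transitive, by Theorem \ref{thm:trans}, with discrete stabilizers. The orbit map $G\to H$ is then a connected covering of a simply connected manifold, so it is bijective.
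\end{proof}

\noindent In this situation $G$ is diffeomorphic to $H$, so it is the $1$-connected group with Lie algebra $\ggo$. In the other direction, a simply transitive action is faithful, so the acting group can be identified with a subgroup of $\Aff(H)$. Theorem \ref{thm:q1} therefore applies equally to actions of abstract $1$-connected solvable groups.

We turn to Question \ref{q2}, for which we need to know a little more about $\gb$. The next lemma is a variant of \cite[Lemma 2.5]{BDD}, and the bracket identity in its proof is the one behind \cite[Lemma 3.8]{DO}.

\begin{lemma}\label{lem:stab}
Suppose that $G$ is simply transitive and put $\kg=\gb\cap\Der(\hgo)$.
\begin{enumerate}
\item We have $\gb=\ug\oplus\kg=\ggo\oplus\kg$ as vector spaces, and $\kg$ is the Lie algebra of a maximal torus of $\Gb$.
\item If $Z\in\gb$ and $\ad_Z$ is nilpotent on $\ug$, then $Z\in\ug$.
\end{enumerate}
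\end{lemma}

\begin{proof}
The map $t:\gb\to\hgo$ is the differential of the orbit map of $e$, and its kernel is $\kg$. It is bijective on $\ggo$ by assumption and on $\ug$ by Theorem \ref{thm:q1}, which gives both decompositions. As $\kg$ is algebraic and $\kg\cap\ug=0$, it is abelian by (F4) and consists of semisimple elements by (F1). So it belongs to a torus, which is maximal because $\kg$ is a complement of $\ug$.

For (2), write $Z=X+S$ with $X\in\ug$ and $S\in\kg$. Since $\ad_X$ is nilpotent, Lie's theorem shows that $\ad_S$ and $\ad_Z$ have the same eigenvalues on $\ug$, so $\ad_S$ is nilpotent on $\ug$. For $Y\in\ug$ we have $t([S,Y])=S(t(Y))$. Hence $S$ is nilpotent on $t(\ug)=\hgo$, and (O1) gives $S\in\kg\cap\ug=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{DO}}]\label{thm:hull}
A $1$-connected solvable Lie group $G$ has a simply transitive NIL-affine action on $H$ if and only if the algebraic hull of $\ggo$ has an algebraic embedding in $\aff(\hgo)$ for which $t$ maps its ideal of nilpotent elements bijectively onto $\hgo$. In that case the embedding can be chosen so that the hull meets $\Der(\hgo)$ in the Lie algebra of a maximal torus.
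\end{theorem}

\begin{proof}
Let $G\subset\Aff(H)$ be simply transitive. By Theorem \ref{thm:q1}, the map $t:\ug\to\hgo$ is bijective and $\dim\ug=\dim\ggo$. By Lemma \ref{lem:stab}(2), $\ug$ contains its centralizer in $\gb$. So $\gb$ is the algebraic hull, and Lemma \ref{lem:stab}(1) gives the last assertion.

Conversely, an algebraic embedding identifies the hull with the algebraic closure of $\ggo$ in $\aff(\hgo)$, and its nilpotent elements with $\ug$. Then $\dim\ggo=\dim\ug=\dim\hgo$, and Theorem \ref{thm:q1} applies.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.6]{DO}}]\label{cor:split}
A $1$-connected solvable Lie group $G$ has a simply transitive NIL-affine action on $H$ if and only if the semisimple splitting $\ggo'=\ngo\rtimes\sg$ has an embedding in $\aff(\hgo)$ for which the elements of $\ngo$ are nilpotent, those of $\sg$ are semisimple, and $t:\ngo\to\hgo$ is bijective. In that case one can arrange that $\sg\subset\Der(\hgo)$.
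\end{corollary}

\begin{proof}
Let $G\subset\Aff(H)$ be simply transitive. Put $\ggo'=\ggo+\ug$, $\ngo=\ug$ and $\sg=\ggo'\cap\Der(\hgo)$. Since $[\gb,\gb]\subset\ggo$, the space $\ggo'$ is a subalgebra with $\ggo$ as an ideal. By Lemma \ref{lem:stab}(1), $\sg$ is abelian, consists of semisimple elements and satisfies $\ggo'=\ug\oplus\sg=\ggo\oplus\sg$. By Lemma \ref{lem:stab}(2), the nilpotent ideal $\ug$ is the whole nilradical of $\ggo'$. Finally, $\ug=[\sg,\ug]+\cg$ because $\sg$ acts semisimply, and $[\sg,\ug]\subset\ug\cap\ggo$. So $\ggo'$ satisfies Definition \ref{def:split}, and $t:\ngo\to\hgo$ is bijective by Theorem \ref{thm:q1}.

For the converse we first show that $\ngo\subset\ug$, by the argument of \cite{DO}. Any $X\in\cg$ can be written as $Y+S$ with $Y\in\ggo$ and $S\in\sg$. Then $Y=X-S$ is the Jordan decomposition of $Y$, so $X\in\ug$ by (F1). Hence $\ngo=(\ngo\cap\ggo)+\cg\subset\ug$. Moreover $\dim\ug\le\dim\ggo=\dim\ggo'-\dim\sg=\dim\ngo$ by Lemma \ref{lem:supp}. So $\ug=\ngo$ and $\dim\ggo=\dim\hgo$, and Theorem \ref{thm:q1} applies.
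\end{proof}

\section{Simply transitive NIL-affine actions of nilpotent Lie groups}

The theorem of Burde, Dekimpe and Deschamps was an ingredient of the original proof. It has not been used above, so we can deduce it.

\begin{corollary}[{\cite[Theorem 3.1]{BDD}}]
Let $G$ be a $1$-connected nilpotent Lie group and $\rho:G\to\Aff(H)$ a morphism with differential $(t,D)$. The action is simply transitive if and only if $t:\ggo\to\hgo$ is bijective and all $D(X)$ with $X\in\ggo$ are nilpotent.
\end{corollary}

\begin{proof}
Under either condition the differential is injective, so we may assume that $\ggo\subset\aff(\hgo)$. If $t$ is bijective and all $D(X)$ are nilpotent, then $\ggo=\gb=\ug$ by (O1) and (F2), and Theorem \ref{thm:q1} applies.

Conversely, suppose that the action is simply transitive and let $X\in\ggo$. The map $\ad_X$ sends $\ug$ into $[\gb,\gb]\subset\ggo$ and is nilpotent on $\ggo$. So it is nilpotent on $\ug$, and $X\in\ug$ by Lemma \ref{lem:stab}(2). As $\dim\ug\le\dim\ggo$, we get $\ggo=\ug$. Theorem \ref{thm:q1} and (O1) now give both conditions.
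\end{proof}

\end{document}
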